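\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\brnral}{\mathrm{Br}_{\mathrm{nr,al}}}
\newcommand{\bral}{\mathrm{Br}_{\mathrm{al}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\torf}{\mathrm{torf}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{The unramified algebraic Brauer group\\ of homogeneous spaces, via valuations}
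\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Lucchini Arteche's formula for the unramified algebraic
Brauer group of $G\backslash G'$, where $G'$ is semisimple and simply connected and
$G$ need not be connected. The residues are computed from semi-invariant functions
and one-parameter subgroups. A single argument covers finite fields and fields of
characteristic $0$, without compactification, specialization or arithmetic duality.

\medskip\noindent
Keywords: Brauer group, homogeneous spaces, valuations.
\end{abstract}

\section*{Introduction}

In \cite{LA15}, Lucchini Arteche computed the unramified algebraic Brauer group
$\brnral V$ of a homogeneous space $V=G\backslash G'$, with $G'$ semisimple and simply
connected and $G$ arbitrary. This followed the treatment of connected and commutative
stabilizers in \cite{CTK06,BDH13}, and of finite stabilizers in \cite{LA14}. The purpose
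of this text is to give a short and elementary proof of his formula.

Let $k$ be a perfect field of characteristic $p\geq0$, with absolute Galois group
$\Gamma$, and let $G$ be a smooth closed $k$-subgroup of $G'$. Write $\hat G$ for its
module of geometric characters, so that the algebraic Brauer group $\bral V$ is
$H^1(k,\hat G)$. Let $G^\tor$ be the largest quotient torus of $G^\circ$, and let
$G^\torf=G/\ker[G^\circ\to G^\tor]$. This is an extension of $F=G/G^\circ$ by $G^\tor$.
Let $n$ be the order of $F$, let $L/k$ be an extension of degree $d$ splitting $G^\tor$,
and put $m=nd$. Choose a finite $k$-subgroup $H_0\subset G^\torf$ mapping onto $F$, and set
\[H=\langle H_0,\ \phi_m^{-1}(H_0\cap G^\tor)\rangle,\]
where $\phi_m$ is the $m$-th power map of $G^\tor$. If $p>0$, we assume that $m$ and the
order of $H_0$ are prime to $p$.

For $\sigma\in\Gamma$ and $b\in H(\bar k)$, put
$\varphi_\sigma(b)=\sigma^{-1}(b^{q(\sigma)})$, where $q$ is the cyclotomic character. If
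$r\geq1$ is the least integer such that $\varphi_\sigma^r(b)$ is conjugate to $b$ in
$H(\bar k)$, the \emph{$\sigma$-norm} $N_\sigma(b)$ is the image of
$\prod_{i=0}^{r-1}\varphi_\sigma^i(b)$ in $H^\ab(\bar k)$.

\begin{thm}\label{main}
Let $a\in Z^1(k,\hat G)$. The class of $a$ lies in $\brnral V$ if and only if
\[a_\sigma(N_\sigma(b))=1\qquad\text{for all } b\in H(\bar k)\text{ and all }\sigma\in\Gamma.\]
If $k$ is finite, it is enough to take for $\sigma$ the Frobenius.
\end{thm}

This is \cite[Thm.~9]{LA15} when $p=0$, and \cite[Thm.~6]{LA15} when $k$ is finite and
$G^\circ$ is reductive. The original proof starts over finite fields, from the
cohomological criterion and the formula for finite stabilizers of \cite{LA14}. It reaches
characteristic $0$ by the method of \cite{CTK98}: one takes a smooth compactification,
spreads it out, specializes its Picard group and applies the geometric Chebotarev theorem.
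The unipotent radical is removed by means of a degeneration theorem from \cite{CTK06}.
None of these results is used here. Instead, we establish the following principle.

\medskip
\emph{The residues of the class of $a$ are controlled by the characters
$\sigma\mapsto a_\sigma\circ\lambda$, where $\lambda$ is a homomorphism from a group of
roots of unity to the stabilizer and $\sigma$ fixes the conjugacy class of $\lambda$.}
\medskip

\noindent There are three steps.
\begin{enumerate}
\item A homomorphism $\mu_e\to G$ has a canonical irreducible family of extensions
$\gm\to G'$ (Lemma~\ref{cochar}). This family defines a valuation with the expected residue.
\item A $\sigma$-stable conjugacy class of homomorphisms into $G^\torf$ lifts to a
$\sigma$-stable class for $G$ (Lemma~\ref{lift}).
\item Conversely, the generic $G^\torf$-torsor reduces to $H$ (Lemma~\ref{reduce}). The
inertia group of any valuation then gives a homomorphism into $H$ which computes the residue.
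\end{enumerate}
All three are proved in full. Apart from the standard facts recalled in
Section~\ref{prelim}, we need only Hilbert's Theorem~90 and the textbook theory of linear
algebraic groups and root systems.

We know of no other proof of Theorem~\ref{main} for general $G$, but several works on
finite stabilizers are close to ours. The use of inertia groups in step~3 goes back to
Bogomolov \cite{Bog87}, and was developed over non-closed fields in \cite{CT14,LA19}. The
formula of \cite{LA19} includes transcendental classes, but it excludes certain real
fields and relies on \cite{BDH13} and on the appendix of \cite{LA15}. Harpaz and Wittenberg
\cite[\S3]{HW23} restate the formula of \cite{LA14} in terms of $\sigma$-stable conjugacy
classes, and for finite $G$ our Theorem~\ref{intrinsic} is that statement. Loughran and
Santens \cite{LS24} detect unramified classes on smooth proper tame Deligne--Mumford
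stacks by maps from $B\mu_e$, which gives the above principle for $BG$ with $G$ finite.
For $BG$ with $G$ connected, see \cite{Dhi26}. Our contribution is the use of steps~1
and~2 in place of the arithmetic and geometric input. The classical ideas behind each
lemma are credited where it appears.

Section~\ref{prelim} fixes the notation and describes the residues. Section~\ref{perfect}
carries out the three steps. Section~\ref{norms} deduces Theorem~\ref{main} and the
cohomological formula over a finite field. Finally, Section~\ref{existence} shows that a
subgroup $H_0$ always exists.

\section{Notation and preliminaries}\label{prelim}

The notation and hypotheses of the introduction remain in force until the end of
Section~\ref{norms}. We fix a cocycle $a\in Z^1(k,\hat G)$, with class $\alpha$. The
condition ``prime to $p$'' is empty if $p=0$, and $e$ always denotes a positive integer
prime to $p$. We put $\mu=\varprojlim_e\mu_e(\bar k)$ and fix a topological generator
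$\zeta$ of $\mu$. The group $\Gamma$ acts on functions and homomorphisms by
${}^\sigma\!f=\sigma\circ f\circ\sigma^{-1}$. Subgroups defined over $\bar k$ are given
their reduced structure and identified with their points.

The group $S=\ker[G\to G^\torf]$ is an extension of a connected semisimple group by the
unipotent radical of $G$. Every character of $G$ is trivial on $S$, and so defines
characters of $G^\torf$ and of $H$. Put $A_0=H_0\cap G^\tor$ and $A=\phi_m^{-1}(A_0)$.
Since $G^\torf=H_0G^\tor$, the subgroups $A_0\subset A$ are normal in $G^\torf$. Thus
$H=H_0A$ is finite of order prime to $p$, and $H\cap G^\tor=A$.

The module $\hat G$ is an extension of a lattice split by $L$ by the $n$-torsion module
$\hat F$. Hence $m\alpha=0$, and $\alpha$ has order prime to $p$.

We recall three standard facts.

\paragraph{Algebraic classes.}
One has $\bar k[V]^*=\bar k^*$ and $\Pic V_{\bar k}=\hat G$. The group
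$\Br_1V=\ker[\Br V\to\Br V_{\bar k}]$ is the kernel of
$H^2(k,\bar k(V)^*)\to H^2(k,\Div V_{\bar k})$. The sequence
\begin{equation}\label{div}
1\to\bar k(V)^*/\bar k^*\to\Div V_{\bar k}\to\Pic V_{\bar k}\to0
\end{equation}
embeds $H^1(k,\Pic V_{\bar k})$ in $H^2(k,\bar k(V)^*/\bar k^*)$. Up to an irrelevant
sign, the isomorphism $\bral V=\Br_1V/\Br k\to H^1(k,\hat G)$ is induced by
$\bar k(V)^*\to\bar k(V)^*/\bar k^*$. See \cite[\S6]{San81} and \cite[\S5.4]{CTS21}.

\paragraph{Residues.}
By a \emph{valuation of $\bar k(V)$} we mean a valuation $v:\bar k(V)^*\to\Z$ that is
trivial on $\bar k$. It need not be surjective. Let $\Gamma_v\subset\Gamma$ be its
stabilizer. A class of order prime to $p$ in $H^2(k,\bar k(V)^*)\subset\Br k(V)$ is
unramified if and only if, for every $v$, it is killed by
\[v_*:H^2(k,\bar k(V)^*)\to H^2(\Gamma_v,\Z)=\Hom(\Gamma_v,\Q/\Z).\]
Indeed, $\bar k(V)/k(V)$ is unramified at $v$, and $\Gamma_v$ is the Galois group of the
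residue extension. For surjective $v$, the map $v_*$ is therefore the Witt residue
\cite[\S1.4, \S3.6]{CTS21}. Any other $v$ is zero or a multiple of a surjective one.

\paragraph{Tame inertia.}
Let $K\supset k$ be a field with a surjective valuation $v:K^*\to\Z$ trivial on $k$.
Extend $v$ to a separable closure $K^s\supset\bar k$, with values in $\Q$, and let
$I\subset D$ be the inertia and decomposition groups. Then $I$ acts trivially on $\bar k$.
The tame character $\epsilon=(\epsilon_e):I\to\mu$ is surjective, and its kernel is a
pro-$p$ group (trivial if $p=0$). For $\tau\in I$ and $\gamma\in D$ one has
\begin{equation}\label{tame}
\epsilon(\gamma\tau\gamma^{-1})=\gamma(\epsilon(\tau)),\qquad
\tau(u)=\epsilon_e(\tau)^{v(u^e)}\,u\quad\text{if }u^e\in(K\bar k)^*.
\end{equation}
See \cite[II, \S9]{Neu99}.

\bigskip
We now make the residues of $\alpha$ explicit. A function $f\in\bar k(G')^*$ has
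\emph{weight} $\chi\in\hat G$ if $f(gx)=\chi(g)f(x)$ for all $g\in G(\bar k)$. Such
functions are the nonzero rational sections of the line bundle on $V_{\bar k}$ attached
to $\chi$, so every weight occurs. As $\chi$ varies they form a $\Gamma$-module $E$, with
an exact sequence
\begin{equation}\label{E}
1\to\bar k(V)^*\to E\to\hat G\to0.
\end{equation}
The divisor of $f\in E$ is the pull-back of a divisor on $V_{\bar k}$, and this maps
\eqref{E} to \eqref{div}. Consequently the coboundary
$\delta\alpha\in H^2(k,\bar k(V)^*)$ lies in $\Br_1V$ and represents $\pm\alpha$. Writing
$\partial_v\alpha=v_*(\delta\alpha)$, we get
\[\alpha\in\brnral V\iff\partial_v\alpha=0\ \text{ for every valuation $v$ of }\bar k(V).\]

\begin{lem}\label{residue}
Let $\omega:E\to\Q$ be a homomorphism extending a valuation $v$ of $\bar k(V)$, and let
$\bar\omega:\hat G\to\Q/\Z$ be the induced map. If $\omega$ is invariant under a closed
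subgroup $\Delta\subset\Gamma$, then $\Delta\subset\Gamma_v$ and
$(\partial_v\alpha)(\sigma)=\bar\omega(a_\sigma)$ for all $\sigma\in\Delta$.
\end{lem}

\begin{proof}
The triple $(v,\omega,\bar\omega)$ is a $\Delta$-equivariant map from \eqref{E} to
$0\to\Z\to\Q\to\Q/\Z\to0$, so it commutes with the coboundary maps.
\end{proof}

\section{A formula over a perfect field}\label{perfect}

\begin{defi}
For a linear algebraic group $J$, let $\Lambda(J)$ be the set of homomorphisms
$\mu\to J(\bar k)$ that factor through some $\mu_e$. The map
$\lambda\mapsto\lambda(\zeta)$ identifies it with the set of elements of $J(\bar k)$ of
finite order prime to $p$. If $J$ is defined over $k$, we write $\Gamma_\lambda$ for the
open subgroup of those $\sigma\in\Gamma$ such that ${}^\sigma\lambda$ is
$J(\bar k)$-conjugate to $\lambda$.

We identify $\Lambda(\gm)$ with the prime-to-$p$ part of $\Q/\Z$, the class of $i/e$ being
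the $i$-th power map on $\mu_e$. The action of $\Gamma$ on it is trivial. For
$J\in\{G,G^\torf,H\}$, $\lambda\in\Lambda(J)$ and $\chi\in\hat G$, put
$\langle\chi,\lambda\rangle=\chi\circ\lambda\in\Q/\Z$. The map
$\langle\,\cdot\,,\lambda\rangle$ is $\Gamma_\lambda$-invariant, so
\[\rho_\lambda:\Gamma_\lambda\to\Q/\Z,\qquad\sigma\mapsto\langle a_\sigma,\lambda\rangle\]
is a continuous character that depends only on $\alpha$ and $\lambda$.
\end{defi}

\begin{thm}\label{intrinsic}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\alpha\in\brnral V$;
\item[\rm(b)] $\rho_\lambda=0$ for all $\lambda\in\Lambda(G)$;
\item[\rm(c)] $\rho_\lambda=0$ for all $\lambda\in\Lambda(G^\torf)$;
\item[\rm(d)] $\rho_\lambda=0$ for all $\lambda\in\Lambda(H)$.
\end{itemize}
\end{thm}

Conjugacy in $H$ implies conjugacy in $G^\torf$, so (c) implies (d). The implications
(a)$\Rightarrow$(b), (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) each rest on one lemma.

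The first lemma is a form of the classical description of torsion elements by points of
an alcove, due to Cartan and Kac (see \cite{Ree10}). Call a cocharacter of $G'_{\bar k}$
\emph{$e$-small} if its weights on the Lie algebra lie in $[-e,e]$.

\begin{lem}\label{cochar}
Let $\lambda:\mu_e\to G'_{\bar k}$ be a homomorphism, and let $C$ be the identity
component of its centralizer. The set $X_\lambda$ of $e$-small cocharacters
$\nu:\gm\to G'_{\bar k}$ with $\nu|_{\mu_e}=\lambda$ is nonempty, and it is a single
$C$-conjugacy class.
\end{lem}

\begin{proof}
The image of $\lambda$ is generated by a semisimple element, so it lies in a maximal torus
$T$ of $G'_{\bar k}$, and $T\subset C$. Let $Y$ be the cocharacter lattice of $T$, with a
Weyl-invariant Euclidean norm. The elements of $Y$ extending $\lambda$ form a coset of
$eY$. A shortest element $\nu$ of this coset is $e$-small, since for every root $\beta$
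\[0\leq\|\nu-e\beta^\vee\|^2-\|\nu\|^2=e\,\|\beta^\vee\|^2\,(e-\langle\beta,\nu\rangle).\]

The set $X_\lambda$ is stable under $C$. Each of its elements has image in $C$, and so is
$C$-conjugate to an element of $Y$. It remains to compare $\nu,\nu'\in X_\lambda\cap Y$.
As $G'$ is simply connected, the coroots generate $Y$, and we can write
\[\nu-\nu'=e(\beta_1^\vee+\dots+\beta_r^\vee)\]
with $r$ minimal. Suppose $r>0$. Then $\langle\beta_1,\beta_i^\vee\rangle\geq0$ for all
$i$, because otherwise $\beta_1^\vee+\beta_i^\vee$ would be zero or a coroot. Hence
$\langle\beta_1,\nu-\nu'\rangle\geq2e$, and smallness forces
$\langle\beta_1,\nu\rangle=e$. So $\beta_1\circ\lambda$ is trivial. Therefore $C$ contains
the root groups of $\pm\beta_1$, and with them a representative of the reflection in
$\beta_1$. This reflection sends $\nu$ to $\nu-e\beta_1^\vee$, and we conclude by
induction on $r$.
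\end{proof}

We pass from cocharacters to valuations by taking a generic translate of a curve, as in
Luna and Vust \cite{LV83}.

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
Let $\lambda\in\Lambda(G)$ factor through $\mu_e$, and choose $\nu_0\in X_\lambda$. The
morphism
\[\Phi:\gm\times C\times G'_{\bar k}\to G'_{\bar k},\qquad
(t,c,x)\mapsto c\,\nu_0(t)\,c^{-1}x\]
is surjective, and its source is irreducible. So
$\omega_\lambda(f)=\frac1e\ord_{t=0}\Phi^*f$ is a $\frac1e\Z$-valued valuation on
$\bar k(G')$, trivial on $\bar k$. For regular $f\neq0$, Lemma~\ref{cochar} gives
\[\omega_\lambda(f)=\tfrac1e\min\{\ord_{t=0}f(\nu(t)x)\ :\ \nu\in X_\lambda,\ x\in G'(\bar k)\}.\]
Now $X_{{}^\sigma\lambda}={}^\sigma\!X_\lambda$ and $X_{g\lambda g^{-1}}=gX_\lambda g^{-1}$
for $\sigma\in\Gamma$ and $g\in G(\bar k)$. It follows, first for regular and then for
rational $f$, that
\[\omega_{{}^\sigma\lambda}({}^\sigma\!f)=\omega_\lambda(f),\qquad
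\omega_{g\lambda g^{-1}}(f)=\omega_\lambda\bigl(x\mapsto f(gx)\bigr).\]
By the second identity, $\omega_{g\lambda g^{-1}}$ and $\omega_\lambda$ agree on $E$. By
the first, $\omega_\lambda|_E$ is then $\Gamma_\lambda$-invariant.

If $f$ has weight $\chi$ and $u\in\mu_e$, then
$\Phi^*f(ut,c,x)=\chi(\lambda(u))\,\Phi^*f(t,c,x)$. Comparing the terms of lowest order in
$t$ gives $\omega_\lambda(f)\equiv\langle\chi,\lambda\rangle\pmod\Z$. In particular, the
restriction $v$ of $\omega_\lambda$ to $\bar k(V)^*$ has integer values. By
Lemma~\ref{residue}, $\rho_\lambda$ is the restriction of $\partial_v\alpha$ to
$\Gamma_\lambda$, and so it vanishes.
\end{proof}

The second lemma uses an element without eigenvalue $1$ in a twisted Weyl coset. Springer's
twisted Coxeter elements \cite[\S7]{Spr74} are the classical examples. We obtain one by a
minimality argument in the spirit of \cite[\S2]{Car72}, applied to the folded reflections
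of \cite[\S1]{Ste68}.

\begin{lem}\label{lift}
Let $\bar\lambda\in\Lambda(G^\torf)$ and $\sigma\in\Gamma_{\bar\lambda}$. Then
$\bar\lambda$ has a lift $\lambda\in\Lambda(G)$ with $\sigma\in\Gamma_\lambda$.
\end{lem}

\begin{proof}
Let $U$ be the unipotent radical of $G$. The quotients of the derived series of
$U(\bar k)$ are uniquely $e$-divisible for every $e$, so $H^1$ and $H^2$ of $\mu_e$ with
values in them vanish. Thus each element of $\Lambda(G/U)$ lifts to $\Lambda(G)$, uniquely
up to $U(\bar k)$-conjugacy, and conjugacy classes in $\Lambda(G)$ and $\Lambda(G/U)$
correspond bijectively. We may therefore replace $G$ by $G/U$, so that $S$ is semisimple.

\smallskip\noindent\emph{A first lift.}
Choose a maximal torus and a Borel subgroup $T\subset B$ of $S_{\bar k}$. Such pairs are
all conjugate, so $\bar\lambda(\zeta)$ has a lift $b\in G(\bar k)$ normalizing $(T,B)$.
The lifts with this property form the coset $Tb$. Let $T_0$ be the identity component of
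the centralizer $T^b$. The group $T^b/T_0$ is a finite subgroup of a torus, and so has
order prime to $p$. Hence $b^e\in T_0$ for some $e$. Since $T_0$ is divisible, we can
multiply $b$ by an element of $T_0$ and get $b^e=1$. Then $b=\lambda(\zeta)$ for a lift
$\lambda\in\Lambda(G)$ of $\bar\lambda$.

For $g\in G(\bar k)$, let $\theta$ be the automorphism $x\mapsto g\,\sigma(x)\,g^{-1}$ of
$G(\bar k)$. It acts on homomorphisms $\psi$ with source $\mu$ or $\gm$ by
$\theta\psi=g\,{}^\sigma\psi\,g^{-1}$. We can choose $g$ so that
$\theta\bar\lambda=\bar\lambda$ and then, multiplying $g$ by an element of $S(\bar k)$, so
that $\theta$ preserves $(T,B)$. Now $\theta\lambda$ also lifts $\bar\lambda$ and
normalizes $(T,B)$, whence
\begin{equation}\label{coset}
\theta(T)=T,\qquad(\theta\lambda)(\zeta)\in Tb.
\end{equation}
By \eqref{coset}, the images of $\lambda$ and $\theta\lambda$ have the same centralizer in
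$T$, so $\theta(T_0)=T_0$. Let $W^b$ be the subgroup of the Weyl group of $(S,T)$ fixed by
$b$. Property \eqref{coset} persists when $g$ is multiplied on the left by a representative
of an element of $W^b$.

\smallskip\noindent\emph{Removing the eigenvalue $1$.}
Let $Y$ be the space of rational cocharacters of $T$, with a scalar product invariant under
all automorphisms of the root system. The subspace $Y_0=Y^b$ corresponds to $T_0$. It is
spanned by the sums $x_O=\sum_{\beta\in O}\beta^\vee$, where $O$ runs through the orbits of
$b$ on the simple roots. The longest element $w_O$ of the group generated by the
reflections in $O$ belongs to $W^b$, and it sends $x_O$ to $-x_O$. A vector of $Y_0$
orthogonal to $x_O$ is orthogonal to each $\beta^\vee$ with $\beta\in O$, and so is fixed
by $w_O$. Thus $w_O$ acts on $Y_0$ as the reflection in $x_O$.

Modify $\theta$ by $W^b$ so that its fixed space in $Y_0$ has minimal dimension. We claim
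that this space is zero. Suppose $\theta x=x$ with $0\neq x\in Y_0$, and choose $O$ with
$(x_O,x)\neq0$. If $y\in Y_0$ is fixed by $w_O\theta$, then
\[\theta y-y=w_Oy-y.\]
The left side is orthogonal to $x$ and the right side is a multiple of $x_O$, so both
vanish. Hence the fixed space of $w_O\theta$ is contained in that of $\theta$ and does not
contain $x$. This contradicts minimality.

\smallskip\noindent\emph{Correcting the lift.}
Since $Y=Y_0\oplus(1-b)Y$, every element of $Tb$ is $T$-conjugate to an element of $T_0b$.
Multiplying $g$ on the left by an element of $T$ does not change the action of $\theta$ on
$Y_0$, so we may assume that $\theta\lambda=\eta\lambda$ with $\eta\in\Lambda(T_0)$. The
endomorphism $1-\theta$ of the cocharacter lattice of $T_0$ has nonzero determinant, and
$\Lambda(T_0)$ is the tensor product of this lattice with the divisible group
$\Lambda(\gm)$. So $\eta=\xi\,(\theta\xi)^{-1}$ for some $\xi\in\Lambda(T_0)$. As $T_0$
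commutes with $b$, the product $\xi\lambda$ lies in $\Lambda(G)$. It lifts $\bar\lambda$,
and $\theta(\xi\lambda)=(\theta\xi)\,\eta\,\lambda=\xi\lambda$.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)}]
With the notation of Lemma~\ref{lift}, we have
$\rho_{\bar\lambda}(\sigma)=\rho_\lambda(\sigma)=0$.
\end{proof}

The third lemma, and the idea of its proof, are due to Chernousov, Gille and Reichstein
\cite[Prop.~3.1]{CGR08}. It is also used in \cite{LA15}.

\begin{lem}\label{reduce}
Let $P$ be a left $G^\torf$-torsor over a field $K\supset k$. Then $H\backslash P$ has a
$K$-point.
\end{lem}

\begin{proof}
Twisting $A_0\subset A\subset G^\tor$ by $P$ gives $K$-groups $A_0'\subset A'\subset T$,
which act on $P$ on the right. Since $G^\torf=H_0G^\tor$, the quotient $H_0\backslash P$ is
a torsor under the torus $T/A_0'$, and $H\backslash P$ is the induced torsor under $T/A'$.
The $m$-th power map identifies $T/A'$ with $T/A_0'$. Under this identification the class
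of $H\backslash P$ is $m$ times the class of $H_0\backslash P$.

Now $T$ splits over each residue field of the finite \'etale $K$-scheme
$(T_K^{\,0}\backslash P)\times_kL$, where $T_K^{\,0}=G^\tor\times_kK$. This scheme has
degree $nd=m$. By Hilbert's Theorem~90 and restriction--corestriction, $m$ kills
$H^1(K,T/A_0')$.
\end{proof}

\begin{proof}[Proof of {\rm(d)$\Rightarrow$(a)}]
Let $K=k(V)$, and let $P$ be the generic fibre of the $G^\torf$-torsor
$S\backslash G'\to V$. Choose $y\in P(K^s)$ above a $K$-point of $H\backslash P$. Then
$\gamma(y)=z_\gamma^{-1}y$ for a cocycle $z:\Gal(K^s/K)\to H(\bar k)$. A function $f\in E$
descends to $(S\backslash G')_{\bar k}$, and it is invertible above the generic point of
$V_{\bar k}$. So $f(y)\in(K^s)^*$ is defined. If $f$ has weight $\chi$, then
\begin{equation}\label{eval}
\gamma(f(y))=({}^\gamma\chi)(z_\gamma)^{-1}\cdot({}^\gamma\!f)(y),
\end{equation}
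where the first factor on the right is a root of unity.

Let $v$ be a surjective valuation of $\bar k(V)$, and extend it to $K^s$. Let
$I\subset D\subset\Gal(K^s/K)$ be the inertia and decomposition groups. The extensions of
$v$ are conjugate over $\bar k(V)$, so $D$ maps onto $\Gamma_v$. The homomorphism
$\omega:E\to\Q$ given by $\omega(f)=v(f(y))$ extends $v$, and by \eqref{eval} it is
$\Gamma_v$-invariant.

On $I$, the cocycle $z$ is a homomorphism to a group of order $e=|H(\bar k)|$ prime to $p$.
Hence $z|_I=\lambda\circ\epsilon$ for some $\lambda\in\Lambda(H)$. For $\gamma\in D$ and
$\tau\in I$, the cocycle relation gives
$z_{\gamma\tau\gamma^{-1}}\,z_\gamma=z_{\gamma\tau}=z_\gamma\,\gamma(z_\tau)$. By
\eqref{tame}, this says that
\begin{equation}\label{conj}
\lambda=z_\gamma\,{}^\gamma\lambda\,z_\gamma^{-1}.
\end{equation}
So $\Gamma_v\subset\Gamma_\lambda$. Moreover, \eqref{eval} shows that
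$f(y)^e\in\bar k(V)$, and that $\tau\in I$ multiplies $f(y)$ by
$\chi(\lambda(\epsilon(\tau)))^{-1}$. By \eqref{tame} again,
$\omega(f)\equiv-\langle\chi,\lambda\rangle\pmod\Z$. Lemma~\ref{residue} now gives
$\partial_v\alpha=-\rho_\lambda|_{\Gamma_v}=0$. This completes the proof of
Theorem~\ref{intrinsic}.
\end{proof}

\begin{rem}
Suppose that $p=0$ and that $G^\torf$ is commutative, for instance that $G$ is connected.
Then $\Lambda(G^\torf)=\Hom(\hat G,\Q/\Z)$, and (c) says that
$a_\sigma\in(\sigma-1)\hat G$ for all $\sigma$. So $\brnral V$ consists of the classes that
vanish on every procyclic subgroup of $\Gamma$, as in \cite{CTK06,BDH13}.
\end{rem}

\section{Formulas in characteristic 0 and over a finite field}\label{norms}

It remains to express condition (d) in terms of norms.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma\in\Gamma$ and $b\in H(\bar k)$, and write $b=\lambda(\zeta)$ with
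$\lambda\in\Lambda(H)$. Then $\varphi_\sigma(b)=({}^{\sigma^{-1}}\lambda)(\zeta)$. So the
integer $r$ in the definition of $N_\sigma(b)$ is the least $r\geq1$ with
$\sigma^r\in\Gamma_\lambda$. The cocycle relation gives
\[\rho_\lambda(\sigma^r)=\sum_{i=0}^{r-1}\langle{}^{\sigma^i}a_\sigma,\lambda\rangle
=\sum_{i=0}^{r-1}\langle a_\sigma,{}^{\sigma^{-i}}\lambda\rangle.\]
As an element of $\Lambda(\gm)$, the last sum takes the value $a_\sigma(N_\sigma(b))$ at
$\zeta$. Therefore
\[a_\sigma(N_\sigma(b))=1\iff\rho_\lambda(\sigma^r)=0.\]
Thus (d) implies the condition of Theorem~\ref{main}. The converse follows by taking
$\sigma\in\Gamma_\lambda$, for which $r=1$. If $k$ is finite and $\sigma$ is the Frobenius,
then $\sigma^r$ topologically generates $\Gamma_\lambda$, so this $\sigma$ suffices.
\end{proof}

We also recover the cohomological formula \cite[Thm.~4]{LA15}.

\begin{cor}
Suppose that $k$ is finite. Then $\alpha\in\brnral V$ if and only if, for every finite
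extension $k'/k$, the class $\alpha$ is orthogonal to the image of
$H^1(k'((t)),H)\to H^1(k'((t)),H^\ab)$ under the cup product with values in $\Br k'((t))$.
\end{cor}

\begin{proof}
Put $K=k'((t))$ and $\Gamma'=\Gal(\bar k/k')$, with Frobenius $s$. As in \eqref{conj}, a
cocycle $z\in Z^1(K,H)$ restricts on inertia to $\lambda\circ\epsilon$, where
$\lambda\in\Lambda(H)$ and $\Gamma'\subset\Gamma_\lambda$. Every such $\lambda$ occurs.
Indeed, the tame Galois group of $K$ is $\mu\rtimes\Gamma'$. If
$\lambda=h\,{}^s\lambda\,h^{-1}$, then $\lambda$ and $s\mapsto hs$ define a homomorphism
$\mu\rtimes\Gamma'\to H(\bar k)\rtimes\Gamma'$ over $\Gamma'$, that is, a cocycle.

The composite $\lambda^\ab:\mu_e\to H^\ab$ is defined over $k'$. Let
$(t)\in H^1(K,\mu_e)$ be the Kummer class of $t$. The image of $z$ in $H^1(K,H^\ab)$ agrees
with $\lambda^\ab_*(t)$ on inertia, so their difference comes from $H^1(k',H^\ab)$. This
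difference pairs trivially with $\alpha$, because $\Br k'=0$. Up to sign, $\alpha\cup z$ is
therefore the cyclic algebra $(\rho_\lambda|_{\Gamma'},t)$, which splits exactly when
$\rho_\lambda|_{\Gamma'}=0$. Since we may take $\Gamma'=\Gamma_\lambda$, the stated
condition is equivalent to (d).
\end{proof}

\section{Existence of finite subgroups}\label{existence}

To make Theorem~\ref{main} unconditional one needs a subgroup $H_0$. It is provided by the
following statement, applied to $G^\torf$. The statement is \cite[Prop.~16]{LA15}; see
\cite{Bri15,LA17} for generalizations. We adapt Wielandt's proof of the abelian
Schur--Zassenhaus theorem (see \cite[\S3.3]{KS04}). In this section $k$ is any field of
characteristic $p\geq0$, and $\bar k$ is a separable closure.

\begin{pro}
Let $1\to T\to Q\to F\to1$ be an exact sequence of $k$-groups, where $F$ is finite of order
$n$ and $T$ is a torus split by an extension of degree $d$. If $nd$ is prime to $p$, then
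$Q$ has a finite $k$-subgroup that maps onto $F$ and meets $T$ in its $nd$-torsion.
\end{pro}

\begin{proof}
For two set-theoretic sections $s,s':F(\bar k)\to Q(\bar k)$, put
\[[s:s']=\prod_{f\in F(\bar k)}s(f)\,s'(f)^{-1}\in T(\bar k).\]
The sections modulo the relation $[s:s']=1$ form a $k$-torsor under $T$. The sections
modulo the relation $[s:s']^d=1$ form its push-out $P$ by the $d$-th power map. Since $d$
kills $H^1(k,T)$, there is a Galois-fixed point $x\in P$.

The group $Q(\bar k)$ acts on sections by $(gs)(f)=g\,s(\bar g^{-1}f)$, where $\bar g$ is
the image of $g$ in $F(\bar k)$. As $[gs:gs']=g\,[s:s']\,g^{-1}$, it acts on $P$, compatibly
with the Galois action. For $t\in T(\bar k)$ we have $[ts:s]^d=t^{nd}$. So the subgroup
$T(\bar k)\subset Q(\bar k)$ acts transitively on $P$, with stabilizer its $nd$-torsion.
The stabilizer of $x$ in $Q(\bar k)$ is thus a Galois-stable extension of $F(\bar k)$ by
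this torsion subgroup. It descends to the required $k$-subgroup.
\end{proof}

\end{document}
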